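\documentclass[10pt, letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,cite}
\usepackage{hyperref}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Large-data scattering for DMNLS]{Scattering in $H^1$ and $L^2$ \\ for the defocusing dispersion-managed NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that every $H^1$ solution of the defocusing dispersion-managed nonlinear Schr\"odinger equation scatters, in all dimensions and for all powers from the mass-critical to the energy-critical one, both included. At the mass-critical power we obtain scattering for arbitrary data in $L^2$. The earlier large-data theorem of Kawakami and Murphy required weighted data, and excluded the mass-critical power and part of the one-dimensional range.
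\end{abstract}

\maketitle

\section{Introduction}

This paper concerns large solutions of the defocusing dispersion-managed nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
i\partial_t u + \Delta u = \int_0^1 e^{-i\sigma\Delta}\bigl[|e^{i\sigma\Delta}u|^p e^{i\sigma\Delta} u\bigr]\,d\sigma,\quad (t,x)\in\R\times\R^d.
\end{equation}
The equation goes back to Gabitov and Turitsyn \cite{GT}, and describes the averaged motion of pulses in an optical fiber whose dispersion oscillates strongly. See \cite{CL,CHL} for its derivation and basic theory. We assume throughout that $d\geq 1$ and
\begin{equation}\label{range}
\tfrac4d\leq p\leq\tfrac4{d-2}\qquad(\tfrac4d\leq p<\infty\text{ if }d\leq2).
\end{equation}

Small-data scattering was proved in \cite{CLL,KM}. For large data, the strongest result we know is due to Kawakami and Murphy \cite[Theorem~1.3]{KM}. They proved scattering for data in $\Sigma=\{f\in H^1:xf\in L^2\}$ when $p>\frac4d$, with the additional restriction $p>3+\sqrt5$ if $d=1$. They left open the range $4<p\leq3+\sqrt5$ in one dimension and the power $p=\frac4d$ in every dimension. For $d=p=2$, Murphy \cite{Murphy} later showed that any $L^2$ function yields a scattering solution once it is dilated to a sufficiently large scale, and noted that the general problem remained open.

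\bigskip

\textbf{Scattering in the energy space.} Our first theorem covers all of \eqref{range} and needs no weight.

\begin{theorem}\label{T1} Assume \eqref{range}. For every $u_0\in H^1(\R^d)$, the global solution to \eqref{nls} with $u(0)=u_0$ scatters: there are $u_\pm\in H^1$ such that
\[
\lim_{t\to\pm\infty}\|e^{-it\Delta}u(t)-u_\pm\|_{H^1}=0.
\]
If $u_0\in\Sigma$, then the convergence holds in $\Sigma$. Moreover,
\[
\int_\R\int_0^1\int_{\R^d}|e^{i\sigma\Delta}u(t)|^{\frac{p(d+2)}2}\,dx\,d\sigma\,dt\leq C(\|u_0\|_{H^1}).
\]
\end{theorem}

\textbf{Scattering in $L^2$.} At the mass-critical power we can dispense with regularity as well. This gives the counterpart for \eqref{nls} of Dodson's theorem \cite{D3,D1,D2}.

\begin{theorem}\label{T2} Let $d\geq1$ and $p=\frac4d$. For every $u_0\in L^2(\R^d)$, the global solution to \eqref{nls} with $u(0)=u_0$ satisfies
\[
\int_\R\int_0^1\int_{\R^d}|e^{i\sigma\Delta}u(t)|^{\frac{2(d+2)}d}\,dx\,d\sigma\,dt\leq C(\|u_0\|_{L^2}),
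\]
and $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to\pm\infty$.
\end{theorem}

We make no claim outside \eqref{range}. For $p<\frac4d$ the virial identity loses its sign, and for even $p>\frac4{d-2}$ the data-to-solution map is not smooth on $H^1$ \cite{Kowalski}. Nor do we treat data of infinite mass at $p=\frac4{d-2}$.

\bigskip

\textbf{Ideas of the proof.} We follow the compactness and rigidity scheme of Kenig and Merle \cite{KeM}. There are three points specific to \eqref{nls}.

First, the equation has no scaling symmetry, and we show that a solution with a large space-time norm must concentrate at \emph{unit} scale. Large scales matter only when $p=\frac4d$. There we compare with the standard NLS, as in \cite{Murphy}, and apply Dodson's theorem. It was suggested in \cite{Murphy} that small scales would call for the analysis of a limiting equation. We avoid this by showing that they occur only near times at which the free evolution of the data is itself concentrated. In particular, we do not use the theory of the energy-critical NLS.

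Second, the virial identity for \eqref{nls}, computed in \cite{CHoL} and \cite[proof of Lemma~5.1]{KM}, has a good sign on all of \eqref{range}. To exploit it we use a bounded, Galilean invariant version of the interaction Morawetz functional of \cite{CKSTT}, truncated in both relative position and relative frequency.

Third, the good sign appears only after an integration by parts in $\sigma$, in a term containing two derivatives of the solution. For Theorem~\ref{T2} we must therefore show that a minimal counterexample has a full derivative, in a time-averaged sense. We do this with long-time Strichartz estimates, a technique due to Dodson. The usual estimates control frequency $N$ for a time of order $N$, whereas we need a time longer than $N^2$. We reach it by controlling the drift of the frequency center in the same induction. For $d\leq2$ we use bilinear virial estimates in the spirit of \cite{PV,D1,D2}. A related estimate for the forced high-frequency wave appears in Wang's recent proof \cite{Wang} of Dodson's theorem in two dimensions.

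\subsection{Organization of the paper} Section~\ref{S:pre} fixes notation and reduces both theorems to a space-time bound. Section~\ref{S:unit} establishes concentration at unit scale, and Section~\ref{S:compact} constructs a minimal counterexample. Section~\ref{S:reg} proves its averaged regularity. Section~\ref{S:virial} rules it out.

\section{Preliminaries}\label{S:pre}

We write $U(\sigma)=e^{i\sigma\Delta}$, $F(z)=|z|^pz$, $w(t,\sigma)=U(\sigma)u(t)$, and
\[
\A G=\int_0^1U(-\sigma)G(\sigma)\,d\sigma,\qquad \N(f)=\A\bigl[F(U(\sigma)f)\bigr],
\]
so that \eqref{nls} reads $(i\partial_t+\Delta)u=\N(u)$. Unless stated otherwise, $\sigma$ ranges over $[0,1]$. We write $\|\cdot\|_a$ for the norm of $L^a_x(\R^d)$, and $L^a(I)$ for $L^a_{t,\sigma,x}(I\times[0,1]\times\R^d)$. Also $\langle f,g\rangle=\int f\bar g$ and $D=-i\nabla$. Fix a smooth radial $0\leq\chi\leq1$, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Put $P_{\leq N}=\chi(D/N)$, $P_{>N}=1-P_{\leq N}$ and $P_N=P_{\leq N}-P_{\leq N/2}$, except that $P_1=P_{\leq1}$.

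Set
\[
q=\tfrac{2(d+2)}d,\qquad q_c=\tfrac{p(d+2)}2\geq q,\qquad S_I(u)=\|w\|_{L^{q_c}(I)}^{q_c},
\]
and note that $\frac p{q_c}+\frac2q=1$. For $d\geq3$ let $r=\frac{2d}{d-2}$. To treat both theorems together, we define
\[
\begin{aligned}
&\HH=L^2,&&\E(f)=\|f\|_2^2&&\text{if }p=\tfrac4d,\\
&\HH=H^1,&&\E(f)=\|f\|_2^2+\tfrac12\|\nabla f\|_2^2+\tfrac1{p+2}\|U(\sigma)f\|_{L^{p+2}_{\sigma,x}}^{p+2}&&\text{if }p>\tfrac4d.
\end{aligned}
\]

We use the dispersive and Strichartz estimates \cite{KT} freely. We also use the local smoothing estimate \cite{CS}
\begin{equation}\label{smoothing}
\|U(\sigma)P_{>N}f\|_{L^2_{\sigma,x}([0,1]\times\{|x|\leq R\})}\lesssim_R N^{-\frac12}\|f\|_2.
\end{equation}
It implies that $U(\sigma)f_n\to U(\sigma)f$ in $L^2_{\mathrm{loc}}([0,1]\times\R^d)$ whenever $f_n\rightharpoonup f$ in $L^2$.

\begin{theorem}[Dodson \cite{D3,D1,D2}]\label{Dodson} For each $A$ there is $C_{\mathrm D}(A)<\infty$ such that the solution of $(i\partial_t+\Delta)v=|v|^{4/d}v$ with $\|v(0)\|_2\leq A$ is global and obeys $\|v\|_{L^q(\R\times\R^d)}\leq C_{\mathrm D}(A)$.
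\end{theorem}

The Strichartz and Sobolev inequalities give $\|U(\sigma)f\|_{L^{q_c}_{\sigma,x}}\lesssim\|f\|_\HH$ and $\|\A G\|_2\lesssim\|G\|_{L^{q'}_{\sigma,x}}$. Hence
\begin{equation}\label{lip}
\|\N(f)-\N(g)\|_2\lesssim(\|f\|_\HH+\|g\|_\HH)^p\|f-g\|_2,\quad \|\nabla\N(f)\|_2\lesssim\|f\|_\HH^p\|\nabla f\|_2.
\end{equation}
As in \cite[Proposition~5.1]{KM}, a contraction argument and the conservation of $\E$ give a unique global solution $u\in C(\R;\HH)$ for each datum in $\HH$, and data in $H^1$ or $\Sigma$ give solutions continuous in those spaces. By \eqref{lip}, the flow is continuous in the $L^2$ topology on bounded subsets of $\HH$. Note that $\|u(t)\|_\HH^2\leq2\E(u)$ and $S_I(u)\lesssim_{\E(u)}|I|$.

Let $\G$ be the group of operators $gf=e^{i\theta}e^{ix\cdot\xi}f(x-x_0)$, where we require $\xi=0$ if $p>\frac4d$. We call $\xi$ the frequency of $g$. The operator $g_t=U(t)gU(-t)$ belongs to $\G$ and has the same frequency. Thus $\N(gf)=g\N(f)$, and $g_tu(t)$ is a solution with the same $\E$ and $S_I$ as $u$.

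The next estimate is an averaged form of the shifted Strichartz estimate of \cite{KM}. The averaging allows us to include the endpoint.

\begin{lemma}\label{L:Str} Let $(a,b)=(q,q)$, or let $d\geq3$ and $(a,b)=(2,r)$. If $(i\partial_t+\Delta)h=\A G$ on $I\ni t_0$, then
\[
\|h\|_{L_t^\infty L_x^2}+\|U(\sigma)h\|_{L^a_{t,\sigma}L^b_x}\lesssim\|h(t_0)\|_2+\|G\|_{L^{a'}_{t,\sigma}L_x^{b'}}.
\]
\end{lemma}

\begin{proof} Consider $t\geq t_0$; the other case is the same. By the Minkowski and H\"older inequalities we may freeze the $\sigma$ variable of $G$, obtaining a function $g(s)$, which we extend by zero. The free term and the $L^\infty_tL^2_x$ bound are then standard. It remains to bound
\[
\int_{-\infty}^tU(t+\theta-s)g(s)\,ds=\Bigl(\int_{-\infty}^{t+\theta}-\int_t^{t+\theta}\Bigr)U(t+\theta-s)g(s)\,ds
\]
in $L^a_{t,\theta}L^b_x$ for $|\theta|\leq1$. For fixed $\theta$, the first term is a Duhamel integral in $t$. For fixed $t$, the second is a Duhamel integral in $\theta$, with $L^a_\theta L^b_x$-norm $\lesssim\|g\|_{L^{a'}([t-1,t+1];L^{b'})}$. As $a\geq a'$, the $L^a_t$-norm of this quantity is $\lesssim\|g\|_{L^{a'}L^{b'}}$.
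\end{proof}

\begin{lemma}\label{L:lin} Let $h\in C(I;L^2)$ solve $(i\partial_t+\Delta)h=\A G$, where $|G|\leq V|U(\sigma)h|+|e|$ and $\|V\|_{L^{(d+2)/2}(I)}\leq B$. Then
\[
\|h\|_{L_t^\infty L_x^2}+\|U(\sigma)h\|_{L^q(I)}+\|G\|_{L^{q'}(I)}\lesssim_B\|h(t_0)\|_2+\|e\|_{L^{q'}(I)}.
\]
\end{lemma}

\begin{proof} Cut $I$ into $O_B(1)$ intervals on which $V$ has small norm, and apply Lemma~\ref{L:Str} and H\"older's inequality on each in turn.
\end{proof}

Let $J(t)=x+2it\nabla=U(t)xU(-t)$. We have $U(\sigma)J(t)=J(t+\sigma)U(\sigma)$ and $|JF(w)|\lesssim|w|^p|Jw|$. Therefore Lemma~\ref{L:lin} applies with $V=C|w|^p$ and $e=0$ to $h=u$, $\nabla u$ and $Ju$, whenever $h(0)\in L^2$. If $S_\R(u)<\infty$, it gives $G\in L^{q'}(\R)$, so $U(-t)h(t)$ is Cauchy in $L^2$ as $t\to\pm\infty$. By time translation, Theorems~\ref{T1} and~\ref{T2} thus reduce to the following statement.

\begin{theorem}\label{T3} For every $E>0$, $\Lambda(E):=\sup\{S_{[0,\infty)}(u):\E(u)\leq E\}<\infty$.
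\end{theorem}

\section{Concentration at unit scale}\label{S:unit}

We measure concentration at unit scale by
\[
\nu(f)=\sup_{g\in\G}|\langle f,g\gamma\rangle|,\qquad\gamma(x)=e^{-|x|^2}.
\]
Throughout this section, solutions satisfy $\sup_t\|u(t)\|_\HH\leq A$. Our aim is the following result.

\begin{proposition}\label{P:unit} There are $K,\delta>0$, depending on $A$, such that $S_I(u)>K$ implies $\sup_{t\in I}\nu(u(t))>\delta$. Moreover, for every interval $I$,
\begin{equation}\label{Lq-controls}
S_I(u)\lesssim_A1+\|w\|_{L^q(I)}^q.
\end{equation}
\end{proposition}

We need two lemmas.

\begin{lemma}\label{L:vanish} If $f_n$ is bounded in $\HH$ and $\nu(f_n)\to0$, then $\|U(\sigma)f_n\|_{L^1_\sigma L^{q_c}_x}\to0$.
\end{lemma}

\begin{proof} The translates of $\gamma$ span a dense subspace of $L^2$, so $g_nf_n\rightharpoonup0$ for every sequence $g_n\in\G$.

Suppose $p>\frac4d$. For each $\sigma$, the sequence $U(\sigma)f_n$ is bounded in $H^1$ and tends weakly to zero after arbitrary translations. It therefore tends to zero in $L^q_x$ by \cite[Lemma~I.1]{Lions}, and in $L^q_{\sigma,x}$ by dominated convergence. Now use the Strichartz bound for the gradient together with $\|f\|_{q_c}\lesssim\|f\|_q^{1-\vartheta}\|\nabla f\|_q^\vartheta$, where $\vartheta=\frac dq-\frac d{q_c}<1$.

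Suppose $p=\frac4d$. The linear profile decomposition \cite{MV,CaK,BV} (see also \cite{KV}) gives, along a subsequence,
\[
f_n=\sum_{j\leq J}T_n^j\phi^j+r_n^J,\qquad T_n^j\phi=g_n^jU(t_n^j)\bigl[(\lambda_n^j)^{-\frac d2}\phi(\cdot/\lambda_n^j)\bigr],
\]
with $g_n^j\in\G$, $(T_n^j)^{-1}f_n\rightharpoonup\phi^j$, and $\lim_J\limsup_n\|U(\sigma)r_n^J\|_{L^q(\R\times\R^d)}=0$. Fix $j$. If $(\log\lambda_n^j,t_n^j)$ has a bounded subsequence, then $\phi^j=0$. Otherwise, put $\Phi(s)=\|U(s)\phi^j\|_q\in L^q(\R)$. The functions
\[
\|U(\sigma)T_n^j\phi^j\|_q=(\lambda_n^j)^{-\frac2q}\Phi\bigl((\sigma+t_n^j)/(\lambda_n^j)^2\bigr)
\]
tend weakly to zero in $L^q_\sigma(\R)$, so their integrals over $[0,1]$ tend to zero.
\end{proof}

For the rest of this section let $h=u$ if $p=\frac4d$, and $h=(u,\nabla u)$ otherwise. Then $(i\partial_t+\Delta)h=\A G$ with $|G|\lesssim|w|^p|U(\sigma)h|$. Set $z(t)=\|U(\sigma)h(t)\|_{L^q_{\sigma,x}}$.

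\begin{lemma}\label{L:small} There are $\eps_1,K_1>0$, depending on $A$, such that $\sup_Iz\leq\eps_1$ implies $S_I(u)\leq K_1$.
\end{lemma}

\begin{proof} Below, $o(1)$ refers to $\eps_1\to0$.

\emph{The case $p>\frac4d$.} Fix $t\in I$, and let $\beta=\sup N^{1-d/2}\|P_Nw(t,\sigma)\|_\infty$, the supremum being over $\sigma$ and dyadic $N\geq1$. Bernstein's inequality gives
\[
\|P_Nw\|_\infty\lesssim N^{\frac dq-1}\|U(\sigma)h\|_q,\qquad\|\partial_\sigma P_Nw\|_\infty\lesssim AN^{\frac d2+1}.
\]
Averaging over $\sigma$-intervals of length $\rho N^{-2}$, we find $\beta\lesssim\rho^{-1/q}z(t)+A\rho$ for all $\rho\in(0,1]$. Thus $\beta=o(1)$.

Let $\alpha=\frac q{q_c-q}=\frac4{dp-4}$. By \eqref{range}, $\alpha\geq\frac d2-1$. With $\mathbf M$ the maximal function of $|U(\sigma)h|$, Hedberg's argument \cite{Hedberg} gives
\[
|w|\lesssim\sum_N\min\{\beta N^\alpha,N^{-1}\mathbf M\}\lesssim\beta^{1-q/q_c}\mathbf M^{q/q_c}.
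\]
Hence $S_{I'}(u)\leq o(1)\int_{I'}z^q\,dt$ for $I'\subset I$. If $S_{I'}(u)=1$, the last integral is $O_A(1)$ by Lemma~\ref{L:lin}, which is absurd for small $\eps_1$. So we may take $K_1=1$.

\emph{The case $p=\frac4d$.} Let $K_1=(C_{\mathrm D}(A+1)+1)^q$. If the claim fails, we may assume that $I=[0,b]$ and $S_I(u)=K_1$. Then $b>2$ for small $\eps_1$. On the strip $\Omega=\{(t,s):t\in I,\ t\leq s\leq t+1\}$ put $H(t,s)=U(s-t)u(t)$. Let $v$ solve
\[
(i\partial_s+\Delta)v=\Phi(s):=\int_{I\cap[s-1,s]}F(H(t,s))\,dt,\qquad v(0)=u(0).
\]
Both $H(t,s)$ and $v(s)$ have the form
\[
U(s)u(0)-i\iint U(s-s')F(H(t',s'))\,ds'\,dt'.
\]
The integral is over $\Omega\cap\{t'<t\}$ for $H$, and over $\Omega\cap\{s'<s\}$ for $v$. For $(t,s)\in\Omega$ these regions differ only where $|t'-t|\leq1$. For each such $t'$, the difference is an advanced or retarded Duhamel integral in $s$. Therefore
\[
\|H(t,\cdot)-v\|_{L^q([t,t+1]\times\R^d)}\lesssim\int_{I\cap[t-1,t+1]}z(t')^{p+1}\,dt',
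\]
and so $\|H-v\|_{L^q(\Omega\times\R^d)}\lesssim\eps_1^pK_1^{1/q}$.

If $s\in[1,b]$, then $[s-1,s]\subset I$. The part of $\Omega$ with $s\notin[1,b]$ contributes at most $2\eps_1^q$ to $S_I(u)$. Consequently, on $[1,b]\times\R^d$,
\[
\|v\|_{L^q}=K_1^{1/q}+o(1),\qquad\|\Phi-F(v)\|_{L^{q'}}=o(1).
\]
Also $\|v(1)\|_2\leq A+o(1)$. Let $\tilde v$ solve the standard NLS with $\tilde v(1)=v(1)$. By Theorem~\ref{Dodson}, $\|\tilde v\|_{L^q}\leq K_1^{1/q}-1$. The subdivision argument of Lemma~\ref{L:lin}, with the usual Strichartz estimate, gives $\|v-\tilde v\|_{L^q([1,b]\times\R^d)}=o(1)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:unit}] Fix $K$, and suppose that no $\delta$ works. Then there are solutions $u_n$ and intervals $I_n=[0,T_n]$ with $S_{I_n}(u_n)=K$ and $\sup_{I_n}\nu(u_n(t))\to0$. We will bound $K$ in terms of $A$. We drop the index $n$, and $o(1)$ now refers to $n\to\infty$.

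Lemma~\ref{L:lin} gives $\|G\|_{L^{q'}(I)}\lesssim_{A,K}1$. Since $pq'<q_c$, Lemma~\ref{L:vanish} and H\"older's inequality give
\[
\sup_{t\in I}\|G(t)\|_{L^1_\sigma L^{q'}_x}\lesssim_A\sup_{t\in I}\Bigl(\int_0^1\|w(t,\sigma)\|_{q_c}^{pq'}\,d\sigma\Bigr)^{1/q'}=o(1).
\]

Fix an integer $k\geq1$ and a time $t_*\in I$. For $0\leq j\leq k$ and $t_0:=\max\{t_*-2,0\}\leq t\leq t_*$, set
\[
J_j=[t_*-\tfrac jk,t_*+1+\tfrac jk],\qquad y_j(t)=\|U(s-t)h(t)\|_{L^q_{s,x}(J_j\times\R^d)}.
\]
Let $j<k$ and $s\in J_j$. We split the integral in
\[
U(s-t)h(t)=U(s)h(0)-i\int_0^t\int_0^1U(s-t'-\sigma)G(t',\sigma)\,d\sigma\,dt'
\]
according to whether $t'+\sigma\in J_{j+1}$.

Where $t'+\sigma\notin J_{j+1}$, we have $|s-t'-\sigma|\geq\frac1k$. We use $\|U(\theta)\|_{L^{q'}\to L^q}\lesssim|\theta|^{-2/q}$, and split again at $|s-t'-\sigma|=L\geq1$. The $L^q_x$-norm of this part is
\[
\lesssim k^{\frac2q}L\sup_{t'\in I}\|G(t')\|_{L^1_\sigma L_x^{q'}}+L^{-\frac1q}\|G\|_{L^{q'}(I)}.
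\]
Since $L$ is arbitrary, this is $o(1)$, uniformly in $t_*,t,s$.

Where $t'+\sigma\in J_{j+1}$, we have $t'\geq t_0$, and we apply Strichartz estimates in $\sigma$ and $s$ for each fixed $t'$. Writing $y_*(t_*)=\|U(s)h(0)\|_{L^q([t_*-1,t_*+2]\times\R^d)}$, we obtain
\[
y_j(t)\leq y_*(t_*)+o(1)+C\int_{t_0}^ty_{j+1}(t')\,dt',\qquad y_k\leq C,
\]
where $C$ depends on $A$ but not on $K$ or $k$. Iteration yields
\[
z(t_*)=y_0(t_*)\leq e^{2C}\bigl(y_*(t_*)+o(1)\bigr)+C\tfrac{(2C)^k}{k!}.
\]

Take $k$ large and then $n$ large. Then $z(t_*)\leq\eps_1$ unless $y_*(t_*)>\frac12e^{-2C}\eps_1$. By the Strichartz estimate, these exceptional times are covered by $O_A(1)$ unit intervals. Each of them contributes $O_A(1)$ to $S_I(u)$. Each complementary interval contributes at most $K_1$, by Lemma~\ref{L:small}. Thus $K\lesssim_A1$, and the first assertion follows.

The bound \eqref{Lq-controls} is trivial if $p=\frac4d$. Otherwise, consider a subinterval $I'$ with $S_{I'}(u)=2K$. It has length $\gtrsim_A1$, and contains a time at which $|\langle u(t),\gamma(\cdot-x_0)\rangle|>\delta$ for some $x_0$. The function $\langle w(t,\sigma),\gamma(\cdot-x_0)\rangle$ is Lipschitz in $(t,\sigma)$ with constant $O_A(1)$. Hence $\|w\|_{L^q(I')}\gtrsim_A1$. Summing over disjoint such subintervals gives \eqref{Lq-controls}.
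\end{proof}

\section{Reduction to a compact solution}\label{S:compact}

From now on we suppose that Theorem~\ref{T3} is false, so that $E_c=\sup\{E:\Lambda(E)<\infty\}$ is finite. Since $\nu(f)\lesssim\|f\|_2$, Proposition~\ref{P:unit} shows that $E_c>0$.

\begin{lemma}\label{L:PS} Let $u_n$ be solutions with $\limsup\E(u_n)\leq E_c$, $S_{[0,\infty)}(u_n)\to\infty$ and $u_n(0)\rightharpoonup\phi\neq0$ in $\HH$. Then $u_n(0)\to\phi$ in $\HH$ along a subsequence. The solution $v$ with $v(0)=\phi$ satisfies $\E(v)=E_c$ and $S_{[0,\infty)}(v)=\infty$.
\end{lemma}

\begin{proof} Let $v_n$ be the solution with data $u_n(0)-\phi$. By \eqref{smoothing} and the Brezis--Lieb lemma \cite{BL}, along a subsequence,
\begin{equation}\label{decouple}
\E(u_n)=\E(v)+\E(v_n)+o(1).
\end{equation}
In particular, $\limsup\E(v_n)<E_c$, so $S_{[0,\infty)}(v_n)$ is bounded for large $n$. It suffices to prove that $S_{[0,\infty)}(v)=\infty$, since then $\E(v)\geq E_c$ and \eqref{decouple} forces $\E(v_n)\to0$. Suppose instead that $S_{[0,\infty)}(v)<\infty$.

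We first check that $v_n(t)\rightharpoonup0$ for every $t$. The functions $U(-t)v_n(t)$ are uniformly Lipschitz in $L^2$, so a subsequence converges weakly for all $t$. By \eqref{smoothing}, $\N$ is weakly sequentially continuous on bounded subsets of $\HH$. The limit therefore solves \eqref{nls} with zero data, and so vanishes.

Put $W=U(\sigma)v$ and $W_n=U(\sigma)v_n$. By Lemma~\ref{L:lin}, these are bounded in $L^q\cap L^{q_c}([0,\infty))$. By \eqref{smoothing}, $W_n\to0$ locally in measure. Now
\[
e_n:=F(W+W_n)-F(W)-F(W_n)=O(|W|^p|W_n|+|W_n|^p|W|).
\]
Approximating $W$ by bounded functions of compact support, and using $q'<q$ and $pq'<q_c$, we see that $e_n\to0$ in $L^{q'}([0,\infty))$.

Given $B>0$, choose $T_n$ with $S_{[0,T_n]}(u_n)=B$. Lemma~\ref{L:lin}, applied to $u_n-v-v_n$, shows that $U(\sigma)u_n-W-W_n\to0$ in $L^q([0,T_n])$. Hence $\limsup\|U(\sigma)u_n\|_{L^q([0,T_n])}$ is bounded independently of $B$. For large $B$ this contradicts \eqref{Lq-controls}.
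\end{proof}

\begin{proposition}\label{P:compact} There is a nonzero solution of the form $u(t)=g(t)\phi(t)$, $t\geq0$, with the following properties. The function $\phi(t)$ is piecewise continuous, and takes values in a set $\K$ that is compact in $L^2$ and bounded in $\HH$. All elements of $\K$ have the same mass $M_0>0$. The frequency $\xi(t)$ of $g(t)\in\G$ is constant on each $[n,n+1)$ and has bounded jumps.
\end{proposition}

\begin{proof} Let $K,\delta$ be given by Proposition~\ref{P:unit} with $A^2=2(E_c+1)$. Choose $u_n$ with $\E(u_n)\leq E_c+\frac1n$ and $S_{[0,\infty)}(u_n)\geq n$. After discarding an initial interval on which $S\leq2K$ and applying symmetries, we may assume that $|\langle u_n(0),\gamma\rangle|\geq\delta$. Lemma~\ref{L:PS} then produces a solution $u$ with $\E(u)=E_c$, $S_{[0,\infty)}(u)=\infty$ and $\nu(u(0))\geq\delta$.

Let $\mathcal B=\{t\geq0:\nu(u(t))\geq\delta/2\}$. For $b\in\mathcal B$, choose $g^b\in\G$ with $|\langle u(b),g^b\gamma\rangle|\geq\delta/4$. By Lemma~\ref{L:PS}, the set $\{(g^b)^{-1}u(b):b\in\mathcal B\}$ has compact closure $\K_0$, and every solution with data in $\K_0$ has $S_{[0,\infty)}=\infty$.

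The gaps of $\mathcal B$ are bounded. Otherwise there are $b_n\in\mathcal B$ with $(b_n,b_n+n)\cap\mathcal B=\emptyset$, and we may assume that $(g^{b_n})^{-1}u(b_n)$ converges to some $v(0)\in\K_0$. By Proposition~\ref{P:unit}, $\nu(v(t))>\delta$ for some $t\geq1$. Continuity of the flow gives $b_n+t\in\mathcal B$ for large $n$, a contradiction.

Thus, for some $L$, we can choose $b_n\in\mathcal B\cap[n-L,n]$ for all integers $n\geq0$. Set $g(t)=(g^{b_n})_{t-b_n}$ on $[n,n+1)$, and let $\K$ be the image of $[0,L+1]\times\K_0$ under the flow. By compactness,
\begin{equation}\label{tail}
\tau(N):=\sup_{\phi\in\K}\|\hat\phi\|_{L^2(|\xi|>N)}\to0\qtq{as}N\to\infty.
\end{equation}
Most of the mass of $\hat u(n+1)$ lies within a bounded distance of both $\xi(n)$ and $\xi(n+1)$. Hence the jumps of $\xi$ are bounded.
\end{proof}

We fix this solution, and allow constants to depend on it. Since $\K$ is compact, there are times $T_k\to\infty$ and a probability measure $\mu$ on $\K$ such that
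\begin{equation}\label{mu}
\frac1{T_k}\int_0^{T_k}\Phi(\phi(t))\,dt\to\int_\K\Phi\,d\mu\qtq{for all}\Phi\in C(\K).
\end{equation}
For $\phi\in\K$ we write $W=U(\sigma)\phi$. Thus $w(t,\sigma)=g(t)_\sigma W$ with $\phi=\phi(t)$.

\section{Averaged regularity}\label{S:reg}

This section is devoted to the following estimate.

\begin{proposition}\label{P:reg} There are $r_1,r_2\in[2,\infty)$ with $\frac p{r_1}+\frac2{r_2}=1$ such that
\[
\int_\K\int_0^1\|W\|_{r_1}^p\|\nabla W\|_{r_2}^2\,d\sigma\,d\mu<\infty.
\]
\end{proposition}

If $p>\frac4d$, this follows from Strichartz estimates with $(r_1,r_2)=(q_c,q)$. For the rest of the section, $p=\frac4d$. We will take $(r_1,r_2)=(2,r)$ if $d\geq3$, and $(r_1,r_2)=(q,q)$ if $d\leq2$. Note that a Galilean boost of $u$ shifts $\xi(t)$ by a constant and leaves $\phi(t)$ unchanged.

\subsection{Dimensions $d\geq3$} Let $\alpha=\min\{p,1\}$, and fix $1<s<1+\alpha$. For dyadic $N\geq1$, define the following functions of $(\phi,\sigma)$:
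\[
a_{1/2}=\|W\|_r,\qquad a_N=\|P_{>N}W\|_r,\qquad a_N^*=\sum_{1/2\leq M\leq N}(\tfrac MN)^sa_M.
\]
Along the solution we regard them as functions of $(t,\sigma)$. For $M\leq N$ we have $\|P_MW\|_r\lesssim(N/M)^sa_N^*$. Note also that $\frac1{r'}=\frac p2+\frac1r$.

\begin{lemma}\label{L:chain} Let $\delta\in[\frac1N,1]$ be dyadic and $f=P_{\leq\delta N}W$. For large $N$,
\[
\|P_{>N/16}F(f)\|_{r'}+N^{-1}\|P_{>N/16}\nabla F(f)\|_{r'}\lesssim\delta^{1+\alpha-s}a_N^*.
\]
Consequently $\|P_{>N/16}F(W)\|_{r'}\lesssim a_N^*$.
\end{lemma}

\begin{proof} The real Jacobian of $F$ obeys
\begin{equation}\label{holder}
|F'(z_1)-F'(z_2)|\lesssim(|z_1|+|z_2|)^{p-\alpha}|z_1-z_2|^\alpha.
\end{equation}
Write $\Delta_yf=f(\cdot+y)-f$, and define $\rho$ by $\frac{1+\alpha}\rho=\frac\alpha2+\frac1r$. Interpolation gives $\|P_MW\|_\rho\lesssim\|P_MW\|_r^{1/(1+\alpha)}$. By the H\"older and Bernstein inequalities,
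\begin{align*}
\|\Delta_y\nabla F(f)\|_{r'}&\lesssim\|\Delta_y\nabla f\|_r+|y|^\alpha\|\nabla f\|_\rho^{1+\alpha}\\
&\lesssim|y|^\alpha\Bigl(\sum_{M\leq\delta N}M\|P_MW\|_r^{\frac1{1+\alpha}}\Bigr)^{1+\alpha}\lesssim|y|^\alpha N^{1+\alpha}\delta^{1+\alpha-s}a_N^*.
\end{align*}
For $M>1$ the kernel of $P_M$ has mean zero. So $\|P_M\nabla F(f)\|_{r'}$ obeys the same bound with $|y|$ replaced by $M^{-1}$. Summing over $M>N/16$ proves the first claim. For the second, take $\delta=1$ and use $\|F(W)-F(f)\|_{r'}\lesssim a_N$.
\end{proof}

\begin{lemma}[Long-time Strichartz estimate]\label{L:LTS3} There are $\eta>0$ and $\eps_N\to0$ such that, for large $N$ and every $I=[t_0,t_1]\subset[0,\infty)$,
\[
\|a_N^*\|_{L^2(I\times[0,1])}^2\leq\eta\qtq{implies}\|a_N\|_{L^2(I\times[0,1])}\leq\eps_N.
\]
\end{lemma}

\begin{proof} After a boost we may assume that $\xi(t_0)=0$.

\emph{Step 1: $|\xi(t)|\leq N/100$ on $I$.} Let $\Psi(\xi)=\xi\chi(\xi/N)$ and $\pi(t)=\langle\Psi(D)u,u\rangle$. Consider a time with $|\xi(t)|\leq N/50$. By \eqref{tail}, $\pi(t)=M_0\xi(t)+o(N)$. Put $\tilde\Psi=\Psi(\cdot+\xi(t))-\xi(t)$, $f=P_{\leq N/8}W$ and $f_1=W-f$. Since $\Im\langle F(W),W\rangle=0$ and $\tilde\Psi(D)f=Df$,
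\[
\pi'(t)=2\Im\int_0^1\langle F(W),Df\rangle+\langle P_{>N/16}F(W),\tilde\Psi(D)f_1\rangle\,d\sigma.
\]
The second pairing is $O(N(a_N^*)^2)$ by Lemma~\ref{L:chain}.

In the first pairing we expand $F$ about $f$. We have $\Re\langle F(f),\nabla f\rangle=0$, and $F'$ is symmetric. So \eqref{holder} gives
\[
|\Im\langle F(W),Df\rangle|\lesssim|\langle f_1,P_{>N/16}\nabla F(f)\rangle|+\int(|f|+|f_1|)^{p-\alpha}|f_1|^{1+\alpha}|\nabla f|\,dx.
\]
Lemma~\ref{L:chain} bounds the first term by $CN(a_N^*)^2$. Since $s(1-\alpha)<1$, the integral is
\[
\lesssim\|f_1\|_r^{1+\alpha}\sum_{M\leq N}M\|P_MW\|_r^{1-\alpha}\|P_MW\|_2^\alpha\lesssim N(a_N^*)^2.
\]
Thus, as long as $|\xi|\leq N/50$, we have $M_0|\xi(t)|\leq o(N)+C\eta N$. The jumps of $\xi$ are bounded, so the claim follows for small $\eta$ and large $N$.

\emph{Step 2: splitting the nonlinearity.} Let $\eps>0$. Choose $\delta$ with $\delta^{1+\alpha-s}\leq\eps$, and now put $f=P_{\leq\delta N}W$. Then
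\[
|F(W)-F(f)|\lesssim(|W|^p+|W-f|^p)|W-f|,\qquad\|W-f\|_r\leq\delta^{-s}a_N^*.
\]
The functions $W$ form a compact subset of $L^2$. Hence their $L^2$-norms outside $\{x:|x|\leq R,\ |W(x)|\leq R\}$ tend to zero uniformly as $R\to\infty$. Also $\|W-f\|_2\leq\tau(\delta N)$. Taking $R=R(\eps)$ and then $N$ large, and using Lemma~\ref{L:chain}, we obtain
\[
P_{>N/16}F(W)=G_1+P_{>N/16}G_2,\qquad\|G_1\|_{r'}\lesssim\eps a_N^*,\quad\|G_2\|_2\lesssim_\eps a_N^*,
\]
with $G_2$ supported in $|x|\leq R$.

\emph{Step 3: the Duhamel integral.} Let $h=P_{>N/4}u$ and $\tilde G_j=g(t)_\sigma G_j$. By Step~1, $a_N\lesssim\|U(\sigma)h\|_r$ and
\[
(i\partial_t+\Delta)h=P_{>N/4}\A(\tilde G_1+\tilde G_2).
\]
By Lemma~\ref{L:Str}, the data and $\tilde G_1$ contribute $O(\tau(N/4)+\eps)$ to $\|U(\sigma)h\|_{L^2_{t,\sigma}L^r_x}$.

It remains to treat $\int_{t'<t}U(t-t')k(t')\,dt'$, where $k=1_IP_{>N/4}\A\tilde G_2$. Let $a(t)=1_I\|a_N^*\|_{L^2_\sigma}$. The dual of \eqref{smoothing} gives $\|k(t)\|_2\lesssim_\eps N^{-1/2}a(t)$. By the Strichartz estimate in $\sigma$, the region $t-t'\leq L$ therefore contributes $O_\eps(LN^{-1/2})$.

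For $T\geq L\geq2$, let $y_T(t)$ be the integral over $T\leq t-t'\leq2T$. We argue as in \cite{KT}. Both $\|G_2\|_{r'}$ and $\|G_2\|_1$ are $O_\eps(a_N^*)$. So the dual endpoint estimate and the dispersive estimate give
\[
\|U(\sigma)y_T(t)\|_2+T^{\frac{d-1}2}\|U(\sigma)y_T(t)\|_\infty\lesssim_\eps\|a\|_{L^2([t-2T,t-T])}.
\]
Interpolating and integrating in $t$, we get $\|U(\sigma)y_T\|_{L^2_{t,\sigma}L^r_x}\lesssim_\eps T^{\frac1d-\frac12}$. Summing over $T=2^jL$,
\[
\|a_N\|_{L^2(I\times[0,1])}\lesssim\tau(N/4)+\eps+C_\eps\bigl(LN^{-\frac12}+L^{\frac1d-\frac12}\bigr).
\]
Take $L=N^{1/4}$. As $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:reg} for $d\geq3$] Partitioning $[0,T]$ and applying Lemma~\ref{L:LTS3} gives
\[
\int_0^T\!\!\int_0^1a_N^2\,d\sigma\,dt\leq\eps_N^2\Bigl(1+\eta^{-1}\int_0^T\!\!\int_0^1(a_N^*)^2\,d\sigma\,dt\Bigr).
\]
The inner integrals are continuous on $\K$, by the Strichartz estimate. Let $\bar a_N$ be the norm of $a_N$ in $L^2(d\sigma\,d\mu)$. Then \eqref{mu} yields $\bar a_N\lesssim\eps_N\sum_{M\leq N}(M/N)^s\bar a_M$. For $1<s'<s$ and large $N$, this implies
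\[
N^{s'}\bar a_N\leq\tfrac12\max_{M\leq N}M^{s'}\bar a_M.
\]
Hence $\bar a_N\lesssim N^{-s'}$, and $\nabla W\in L^2(d\sigma\,d\mu;L^r_x)$.
\end{proof}

\subsection{Dimensions $d\leq2$} Here $p\in\{2,4\}$, $q=p+2$, and $F$ is a polynomial. Let $u$ denote any boost of the compact solution. Given a compact interval $I$, define for real $N\geq1$
\begin{gather*}
X(N)=\sup_{y\in\R^d}\bigl\||w(\cdot+y)|^{\frac p2}P_{>N}w\bigr\|_{L^2(I)}+\|P_{>N}w\|_{L^q(I)},\\
Z(N)=\sup_{t\in I}\|\hat u(t)\|_{L^2(|\xi|>N)}.
\end{gather*}
If $\kappa$ is a positive measure of mass $O(1)$, Jensen's inequality gives
\begin{equation}\label{jensen}
\bigl\|(\kappa*|w|)^{\frac p2}(\kappa*|P_{>N}w|)\bigr\|_{L^2(I)}\lesssim X(N).
\end{equation}
Similarly, $X(N')\lesssim X(N)$ for $N'\geq2N$.

In the next three lemmas we fix $\lambda\geq1$ and put
\[
L=100\lambda,\qquad P=P_{\leq L},\qquad\ell=Pu,\qquad V=|U(\sigma)\ell|^p.
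\]
Let $b$ be the convolution of $\arctan$ with a nonzero, nonnegative Schwartz function whose Fourier transform is supported in $[-1,1]$. Then $b$ is bounded, $b'(x)\sim\langle x\rangle^{-2}$, and $|b''|\lesssim b'$.

\begin{lemma}[Flux estimate]\label{L:flux} There is a function $\mathfrak f\geq0$ with $\int_I\mathfrak f\,dt\lesssim X(\lambda)^2$ such that
\[
|\langle P\N(u)-\N(\ell),B\ell\rangle|\leq\mathfrak f(t)
\]
whenever $B=D_j/L$, or $B$ is multiplication by $b((c\pm x_j)/M)$ with $c\in\R$ and $M\geq L$. In particular, the momentum $\langle D\ell,\ell\rangle$ varies by $O(\lambda X(\lambda)^2)$ on $I$.
\end{lemma}

\begin{proof} The expression equals $\langle\N(u),PBPu\rangle-\langle\N(Pu),BPu\rangle$, a difference of two $q$-linear forms in $u$. Expand it using $u=P_{\leq\lambda}u+P_{>\lambda}u$. The operator $B$ moves frequencies by at most $1$. So in a term with at most one factor $P_{>\lambda}u$, only frequencies below $12\lambda$ occur, and $P$ acts as the identity. These terms cancel.

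We bound the remaining terms pointwise. For a multiplication operator $B$,
\begin{equation}\label{comm}
U(\sigma)B-BU(\sigma)=i\int_0^\sigma U(\sigma-\theta)[\Delta,B]U(\theta)\,d\theta.
\end{equation}
The coefficients of $[\Delta,B]=2\nabla B\cdot\nabla+\Delta B$ have Fourier transforms of total variation $O(1/M)$, supported in $|k|\leq1/M$. Moreover, $U(\theta)e^{ik\cdot x}U(-\theta)$ is translation by $2\theta k$, times a unimodular factor. It follows that the kernel of $U(\sigma)BPU(-\sigma)$ is $O(L^d\langle L(x-x')\rangle^{-10})$. This is also true for $B=D_j/L$.

Each remaining term has at least two high-frequency factors. All of them are thus bounded by
\[
C\int_0^1\int(\kappa*|w|)^p(\kappa*|P_{>\lambda}w|)^2\,dx\,d\sigma
\]
for a single measure $\kappa$ of mass $O(1)$, and we apply \eqref{jensen}. The last assertion follows because $\Im\langle\N(\ell),D_j\ell\rangle=0$.
\end{proof}

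For $M\geq L$, define
\[
\beta(t,x)=\int b\bigl(\tfrac{x_1-x_1'}M\bigr)|\ell(t,x')|^2\,dx',\qquad\omega=M\partial_1\beta.
\]
Both functions are bounded, and $\omega\geq0$ measures the mass of $\ell$ in a slab of width $M$ around $x$. The next lemma says that this mass travels at speed $O(L)$, and that it controls the interaction of $\ell$ with waves of frequency $M$.

\begin{lemma}\label{L:local} Let $\Pi=\psi(D/M)$ for a fixed $\psi\in C_c^\infty(\R^d\setminus\{0\})$. If $M/L$ is large, then for all $t\in I$ and $f\in L^2$,
\begin{align}
\int_0^1\int V|U(\sigma)\Pi f|^2\,dx\,d\sigma&\lesssim\tfrac LM\int\omega|f|^2\,dx,\label{bilinear}\\
|\partial_t\beta|&\lesssim\tfrac LM\omega+\mathfrak f(t).\label{transport}
\end{align}
\end{lemma}

\begin{proof} Let $Q_j=\{jM\leq x_1<(j+1)M\}$. For $|\sigma|\leq1$, nonstationary phase shows that the kernels of $U(\sigma)\Pi$, $U(\sigma)P_{\leq2L}$ and $U(\sigma)P_{\leq M}$ are $O(|x|^{-100})$ for $|x|\geq CM$. So these operators map $L^2(Q_k)$ to $L^2\cap L^\infty(Q_j)$ with norm $O((M|j-k|)^{-10})$ once $|j-k|$ is large.

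We recall the bilinear Strichartz estimate \cite{Bourgain,KV}: if $f_1$ has frequencies $\lesssim L$ and $f_2$ has frequencies $\sim M\gg L$, then
\[
\|U(\sigma)f_1\,U(\sigma)f_2\|_{L^2_{\sigma,x}}^2\lesssim\tfrac{L^{d-1}}M\|f_1\|_2^2\|f_2\|_2^2.
\]
Write $\ell=\sum_kP_{\leq2L}1_{Q_k}\ell$ and $f=\sum_l1_{Q_l}f$. On $Q_j$ we use the bilinear estimate when $k,l=j+O(1)$, and the kernel bounds otherwise. This gives
\[
\|U(\sigma)\ell\,U(\sigma)\Pi f\|_{L^2([0,1]\times Q_j)}\lesssim\bigl(\tfrac{L^{d-1}}M\bigr)^{\frac12}\sum_{k,l}\frac{\|\ell\|_{L^2(Q_k)}\|f\|_{L^2(Q_l)}}{\langle j-k\rangle^{10}\langle j-l\rangle^{10}}.
\]
Squaring and summing in $j$ proves \eqref{bilinear} for $d=2$. For $d=1$ we also use $\|U(\sigma)\ell\|_\infty^2\lesssim L$.

For \eqref{transport}, fix $x$, and let $B(x')=b(\frac{x_1-x_1'}M)$ and $\varrho(x')=b'(\frac{x_1-x_1'}M)^{1/2}$. Then $\omega(t,x)=\|\varrho\ell\|_2^2$. The same slab decomposition, now with the linear Strichartz estimate, shows that
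\begin{equation}\label{weighted}
\|\varrho^{\pm1}U(\sigma)f\|_{L^\infty_\sigma L^2_x\cap L^q_{\sigma,x}(|\sigma|\leq1)}\lesssim\|\varrho^{\pm1}f\|_2
\end{equation}
if $f$ has frequencies at most $M$. Writing $\nabla f=\nabla P_{\leq2L}f$ as a convolution, we also have $\|\varrho\nabla f\|_2\lesssim L\|\varrho f\|_2$ if $f$ has frequencies at most $2L$.

By Lemma~\ref{L:flux},
\[
\partial_t\beta=2\int\nabla B\cdot\Im(\bar\ell\nabla\ell)\,dx'+2\Im\langle\N(\ell),B\ell\rangle+O(\mathfrak f(t)).
\]
The first term is $O(\frac LM\omega)$. In the second, $\Im\langle F(U(\sigma)\ell),BU(\sigma)\ell\rangle=0$. So \eqref{comm} and \eqref{weighted} bound it by
\[
C\|U(\sigma)\ell\|_{L^q_{\sigma,x}}^p\|\varrho U(\sigma)\ell\|_{L^q_{\sigma,x}}\sup_{0\leq\theta\leq1}\|\varrho^{-1}[\Delta,B]U(\theta)\ell\|_2\lesssim\tfrac LM\|\varrho\ell\|_2^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:improve} If $X(\lambda)\leq1$ and $N/\lambda$ is large, then, uniformly in $I$,
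\[
X(N)\lesssim Z(N)+\bigl[(\tfrac\lambda N)^{\frac12}+X(\lambda)\bigr]X(\tfrac N{20}).
\]
\end{lemma}

\begin{proof} Let $t_0=\min I$, and set $\|h\|_*=\sup_y\|V(\cdot+y)^{1/2}U(\sigma)h\|_{L^2(I)}$. We first prove a linear estimate: if
\[
(i\partial_t+\Delta)h=P_{>N}\A(V^{\frac12}G_1+G_2),\qquad h(t_0)=P_{>N}h_0,
\]
then
\begin{equation}\label{kato}
\|h\|_*+\|U(\sigma)h\|_{L^q(I)}\lesssim\|h_0\|_2+(\tfrac LN)^{\frac12}\|G_1\|_{L^2(I)}+\|G_2\|_{L^{q'}(I)}.
\end{equation}

Write $P_{>N}$ as a sum of real multipliers $\Pi=\psi_e(D/M)$, over $M=2N,4N,\dots$ and $e=\pm e_j$, where $\psi_e$ is supported in $\{|\xi|\leq2,\ \xi\cdot e\geq\frac14\}$. Consider one piece, say with $e=e_1$, and let
\[
(i\partial_t+\Delta)v=k:=\Pi\A(V^{\frac12}G_1),\qquad v(t_0)=\Pi h_0.
\]
Let $\beta^y,\omega^y$ be the translates of $\beta,\omega$ by $y$, and put $Y^2=\sup_y\int_I\int\omega^y|v|^2\,dx\,dt$, which is finite. We have
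\begin{equation}\label{morawetz}
\tfrac d{dt}\int\beta^y|v|^2=\int\partial_t\beta^y|v|^2+\tfrac2M\Re\langle D_1v,\omega^yv\rangle+2\Im\langle k,\beta^yv\rangle.
\end{equation}

On the Fourier support of $v$ we can write $\xi_1/M=\frac15+a(\xi/M)^2$ with $a\in C_c^\infty$ real. Let $T=a(D/M)$. Since
\[
|\omega(x)-\omega(x')|\lesssim\tfrac{|x-x'|}M\bigl\langle\tfrac{x-x'}M\bigr\rangle^2\sqrt{\omega(x)\omega(x')},
\]
Schur's test gives
\[
\Re\langle T^2v,\omega^yv\rangle\geq\Re\langle Tv,[T,\omega^y]v\rangle\geq-CM^{-2}\int\omega^y|v|^2.
\]
Thus the middle term on the right of \eqref{morawetz} is at least $\frac13\int\omega^y|v|^2$. It absorbs the contribution of $\frac LM\omega^y$ from \eqref{transport}. The contribution of $\mathfrak f$ integrates to $O(\|v\|_{L^\infty_tL^2_x}^2)$. By \eqref{bilinear}, the integrals over $I$ of $|\langle k,\beta^yv\rangle|$ and $|\langle k,v\rangle|$ are $\lesssim(L/M)^{1/2}\|G_1\|_{L^2(I)}Y$. Integrating \eqref{morawetz} and the identity $\frac d{dt}\|v\|_2^2=2\Im\langle k,v\rangle$, we find
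\[
Y^2+\|v\|_{L^\infty_tL^2_x}^2\lesssim\|h_0\|_2^2+(\tfrac LM)^{\frac12}\|G_1\|_{L^2(I)}Y.
\]
The translates of \eqref{bilinear}, with a slightly wider multiplier, give $\|v\|_*\lesssim(L/M)^{1/2}Y$. Summing over $M$ and $e$, we conclude that if $G_2=0$, then
\[
\|h\|_*\lesssim(\tfrac LN)^{\frac12}\|h_0\|_2+\tfrac LN\|G_1\|_{L^2(I)}.
\]

In particular, $h_0\mapsto V(\cdot+y)^{1/2}U(t+\sigma)P_{>N}h_0$ maps $L^2$ to $L^2(I)$ with norm $O((L/N)^{1/2})$. Compose this map, or its adjoint, with the homogeneous Strichartz estimate. This bounds the untruncated Duhamel operators taking $G_1\in L^2(I)$ to $L^q(I)$, and $G_2\in L^{q'}(I)$ to $\|\cdot\|_*$, by $O((L/N)^{1/2})$. By the Christ--Kiselev lemma \cite{CK}, a bound from $L^{a_1}_t$ to $L^{a_2}_t$ with $a_1<a_2$ passes to the retarded operator. It applies here since $q'<2<q$. Lemma~\ref{L:Str} handles the remaining terms, and \eqref{kato} follows.

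Now take $h=P_{>N}u$ and $h_0=1_{|D|>N}u(t_0)$. Let $w'=P_{>N/20}w$. Since $F$ has degree at most five, $P_{>N}F(w)=P_{>N}[F(w)-F(w-w')]$. Moreover,
\[
|F(w)-F(w-w')|\lesssim V|w'|+(|P_{>L}w|^p+|w'|^p)|w'|.
\]
By \eqref{jensen}, we may thus apply \eqref{kato} with
\[
\|G_1\|_{L^2(I)}\lesssim X(\tfrac N{20}),\qquad\|G_2\|_{L^{q'}(I)}\lesssim X(\lambda)^pX(\tfrac N{20}).
\]
Finally, $|w|^p\lesssim V+|P_{>L}w|^p$ gives $X(N)\lesssim\|h\|_*+\|U(\sigma)h\|_{L^q(I)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:reg} for $d\leq2$] We choose a large integer $R$, then a small $\eps_0>0$, and then a large $\lambda_0$. Put $K=R^7$ and $\lambda_n=R^n\lambda_0$. For $\lambda\geq\lambda_0$, call $I$ \emph{$\lambda$-good with center $\xi_I$} if $Z(\lambda)+X(\lambda)\leq\eps_0$ on $I$ after the boost that moves $\xi_I$ to the origin. Two balls that each carry more than half of the mass of $\hat u(t)$ must intersect. So $|\xi(t)-\xi_I|\leq2\lambda$ on a good interval, and the centers of adjacent good intervals differ by at most $2\lambda$.

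We claim that every interval $[jK^n,(j+1)K^n]$, with $j,n\geq0$ integers, is $\lambda_n$-good. For $n=0$ take the center $\xi(j)$. The Strichartz estimate in $\sigma$ gives $Z(\lambda_0)+X(\lambda_0)\lesssim\tau(\lambda_0)$, which suffices.

For the inductive step, let $I$ be the union of consecutive $\lambda$-good intervals $I_1,\dots,I_K$ with centers $\xi^1=0,\xi^2,\dots,\xi^K$. We first show that all $|\xi^j|\leq3\lambda$. Suppose that this holds for the indices below $j$, so that $|\xi^j|\leq5\lambda$. For $i<j$, the operator $P_{>5\lambda}$ is unchanged by composition with $P_{>\lambda}$ recentered at $\xi^i$. Hence
\begin{equation}\label{union}
X(5\lambda)\lesssim K\eps_0\qtq{on}I_1\cup\dots\cup I_{j-1}.
\end{equation}
By Lemma~\ref{L:flux}, the momentum $\pi(t)$ of $P_{\leq500\lambda}u$ varies there by $O(\lambda K^2\eps_0^2)$. On the other hand, $|\pi(t)-M_0\xi^i|\leq M_0\lambda+C\lambda\eps_0^2$ on $I_i$ for $i\leq j$. Comparing the left endpoints of $I_1$ and $I_j$ gives
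\[
|\xi^j|\leq2\lambda+C\lambda K^2\eps_0^2\leq3\lambda.
\]

It follows that \eqref{union} holds on all of $I$, and so $X(5\lambda)\leq R^{-1/2}$ if $\eps_0$ is small. Also $|\xi(t)|\leq5\lambda$ on $I$, so $Z(N)\leq\tau(\lambda_0)$ for $N\geq6\lambda$. Apply Lemma~\ref{L:improve}, with $5\lambda$ in place of $\lambda$, at $N=20^{-i}R\lambda$ for $0\leq i\leq15$. Each application gains a factor $O(R^{-1/2})$. Hence
\[
Z(R\lambda)+X(R\lambda)\leq C\tau(\lambda_0)+CR^{-8}K\eps_0,
\]
with $C$ independent of $R,\eps_0,\lambda_0$. Our choice of parameters makes this at most $\eps_0$, which proves the claim.

The claim implies that $\int\|P_{>4\lambda_n}U(\sigma)\phi(t)\|_{L^q_{\sigma,x}}^q\,dt\lesssim1$ over each $[jK^n,(j+1)K^n]$. By \eqref{mu}, the norm of $P_{>4\lambda_n}W$ in $L^q(dx\,d\sigma\,d\mu)$ is $O(R^{-7n/q})$. Since $q\leq6$, Bernstein's inequality and summation in $n$ give $\nabla W\in L^q(dx\,d\sigma\,d\mu)$. H\"older's inequality completes the proof.
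\end{proof}

\section{The interaction virial argument}\label{S:virial}

We now show that the solution of Proposition~\ref{P:compact} cannot exist.

Let $a(z,\zeta)$ be a real smooth function on $\R^2$ which, with all its derivatives, decays rapidly in $\zeta$ uniformly in $z$. Write $a(z,\zeta)=\int\check a(z,y)e^{iy\zeta}\,dy$. For $f\in L^2$, set $\rho^j_y(x)=f(x+\frac y2e_j)\overline{f(x-\frac y2e_j)}$ and
\[
Q[a](f)=\sum_{j=1}^d\int_\R\iint\check a(x_j-x_j',y)\rho^j_y(x)\overline{\rho^j_y(x')}\,dx\,dx'\,dy.
\]
This is the pairing of $\sum_ja(x_j-x_j',\xi_j-\xi_j')$ with two copies of the Wigner transform of $f$. It is a bounded, real, $\G$-invariant quartic form on $L^2$. The free flow transports the Wigner transform along $\dot x=2\xi$, so
\begin{equation}\label{shear}
Q[a](f)=Q[a^\sigma](U(\sigma)f),\qtq{where}a^\sigma(z,\zeta)=a(z-2\sigma\zeta,\zeta).
\end{equation}

We choose
\[
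a(z,\zeta)=\zeta e^{-\zeta^2}\int_0^ze^{-s^2}\,ds,\qquad a_N(z,\zeta)=N^2a(\tfrac zN,\tfrac\zeta N),
\]
so that $a_N$ is a truncation of $z\zeta$. Since $U(-t)u(t)$ is $C^1$ in $L^2$, \eqref{shear} gives $\frac d{dt}Q[a_N](u)=\mathcal L_N(u)+\mathcal R_N(u)$. Here $\mathcal L_N=Q[2\zeta\partial_za_N]$, and $\mathcal R_N(f)$ is the derivative of $Q[a_N]$ at $f$ in the direction $-i\N(f)$. Both terms are $\G$-invariant and continuous on $\K$. As $Q[a_N](u(t))$ is bounded in time, \eqref{mu} yields
\begin{equation}\label{balance}
\int_\K(\mathcal L_N+\mathcal R_N)\,d\mu=0\qtq{for every}N\geq1.
\end{equation}

\begin{lemma}\label{L:L} $\liminf_{N\to\infty}\int_\K\mathcal L_N\,d\mu>0$.
\end{lemma}

\begin{proof} We have $\zeta\partial_za_N=e^{-z^2/N^2}n_N(\zeta)$, where $n_N(\zeta)=\zeta^2e^{-\zeta^2/N^2}$. Let
\[
\Psi_N^j(x,x')=e^{-(x_j-x_j')^2/(2N^2)}\phi(x)\phi(x').
\]
With $z=x_j-x_j'$,
\[
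\Psi^j_N(x+\tfrac y2e_j,x'-\tfrac y2e_j)\overline{\Psi^j_N(x-\tfrac y2e_j,x'+\tfrac y2e_j)}=e^{-(z^2+y^2)/N^2}\rho_y^j(x)\overline{\rho_y^j(x')}.
\]
Since $\int y^2|\check n_N(y)|\,dy=O(1)$, Plancherel's theorem gives
\[
\mathcal L_N(\phi)=2\sum_j\iint n_N(\xi_j-\xi_j')|\widehat{\Psi_N^j}(\xi,\xi')|^2\,d\xi\,d\xi'+O(N^{-2}).
\]
Now $n_N\geq n_1$, and $\Psi_N^j\to\phi\otimes\phi$ in $L^2$. So the lower limit is at least
\[
2\int_\K\iint n_1(\xi_1-\xi_1')|\hat\phi(\xi)|^2|\hat\phi(\xi')|^2\,d\xi\,d\xi'\,d\mu>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:R} $\lim_{N\to\infty}\int_\K\mathcal R_N\,d\mu\geq\frac{2M_0(dp-4)}{p+2}\int_\K\int_0^1\|W\|_{p+2}^{p+2}\,d\sigma\,d\mu$.
\end{lemma}

\begin{proof} By \eqref{shear}, $\mathcal R_N(\phi)$ is the integral over $\sigma$ of the derivative of $Q[a_N^\sigma]$ at $W$ in the direction $-iF(W)$. To justify this, approximate $F(W)$ by test functions in $L^{q'}_{\sigma,x}$. Since $a^\sigma(-z,-\zeta)=a^\sigma(z,\zeta)$, the two factors $\rho_y^j$ contribute equally. Rescaling $y$, and writing $W_\pm=W(\cdot\pm\frac y{2N}e_j)$, we obtain
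\begin{equation}\label{RN}
\mathcal R_N(\phi)=-2i\sum_j\int_0^1\!\!\int_\R\iint N^2\check a^\sigma\bigl(\tfrac{x_j-x_j'}N,y\bigr)\Theta(x)(\overline{W_+}W_-)(x')\,dx\,dx'\,dy\,d\sigma,
\end{equation}
where
\[
\Theta=(|W_+|^p-|W_-|^p)W_+\overline{W_-}=:\tfrac p{p+2}\bigl(|W_+|^{p+2}-|W_-|^{p+2}\bigr)+\Gamma(W_+,W_-).
\]

The real part of $\Gamma$ is antisymmetric in its two arguments and vanishes to second order on the diagonal. So Taylor's formula gives, for $|\delta|\leq|c|$,
\[
\Gamma(c+\tfrac\delta2,c-\tfrac\delta2)=ip|c|^{p-2}\Re(\bar c\delta)\Im(\bar c\delta)+O(|c|^{p-1}|\delta|^3).
\]
By homogeneity, $|\Gamma(z_1,z_2)|\lesssim(|z_1|+|z_2|)^p|z_1-z_2|^2$ for all $z_1,z_2$. Put
\[
\mathcal J_j=p|W|^{p-2}\Re(\overline W\partial_jW)\Im(\overline W\partial_jW),\qquad\mathcal P(\sigma)=\|W\|_{p+2}^{p+2},
\]
with $\mathcal J_j=0$ where $W=0$.

By Proposition~\ref{P:reg}, for almost every $(\phi,\sigma)$ we have $W_\pm\to W$ in $L^2\cap L^{r_1}$ and $N(W_+-W_-)\to y\partial_jW$ in $L^{r_2}$. Generalized dominated convergence then gives
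\[
N^2\Gamma(W_+,W_-)\to iy^2\mathcal J_j\qtq{and}\overline{W_+}W_-\to|W|^2\qtq{in}L^1_x.
\]
In the other part of $\Theta$, we move the difference onto $\check a^\sigma$ by a change of variables. Thus the $(x,x')$ integral in \eqref{RN} converges to
\[
M_0\Bigl[-\tfrac p{p+2}\,y\,\partial_z\check a^\sigma(0,y)\mathcal P(\sigma)+iy^2\check a^\sigma(0,y)\int\mathcal J_j\,dx\Bigr].
\]
It is also bounded by $C\langle y\rangle^{-2}(\mathcal P(\sigma)+\|W\|_{r_1}^p\|\nabla W\|_{r_2}^2)$, which is integrable with respect to $dy\,d\sigma\,d\mu$.

The quadratic part of $a^\sigma$ at the origin is $z\zeta-2\sigma\zeta^2$. Therefore
\[
\int y\,\partial_z\check a^\sigma(0,y)\,dy=-i,\qquad\int y^2\check a^\sigma(0,y)\,dy=4\sigma.
\]
By dominated convergence,
\begin{equation}\label{limit}
\int_\K\mathcal R_N\,d\mu\to M_0\int_\K\int_0^1\Bigl[\tfrac{2dp}{p+2}\mathcal P(\sigma)+8\sigma\sum_j\int\mathcal J_j\,dx\Bigr]\,d\sigma\,d\mu.
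\end{equation}

Replace $W$ for the moment by the smooth free wave $P_{\leq M}W$. Then $\mathcal P'(\sigma)=(p+2)\sum_j\int\mathcal J_j\,dx$, and so
\[
(p+2)\int_0^1\sigma\sum_j\int\mathcal J_j\,dx\,d\sigma=\mathcal P(1)-\int_0^1\mathcal P\,d\sigma\geq-\int_0^1\mathcal P\,d\sigma.
\]
Since $|\mathcal J_j|\leq p|W|^p|\nabla W|^2$, Proposition~\ref{P:reg} lets us send $M\to\infty$ in the two outer expressions, for $\mu$-almost every $\phi$. Inserting the resulting inequality into \eqref{limit} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2}] Since $dp\geq4$, Lemmas~\ref{L:L} and~\ref{L:R} contradict \eqref{balance} for large $N$. This proves Theorem~\ref{T3}. As explained in Section~\ref{S:pre}, Theorems~\ref{T1} and~\ref{T2} follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} P. B\'egout and A. Vargas, \emph{Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation.} Trans. Amer. Math. Soc. \textbf{359} (2007).

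\bibitem{Bourgain} J. Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity.} Int. Math. Res. Not. (1998).

\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals.} Proc. Amer. Math. Soc. \textbf{88} (1983).

\bibitem{CaK} R. Carles and S. Keraani, \emph{On the role of quadratic oscillations in nonlinear Schr\"odinger equations II. The $L^2$-critical case.} Trans. Amer. Math. Soc. \textbf{359} (2007).

\bibitem{CHoL} M.-R. Choi, Y. Hong, and Y.-R. Lee, \emph{Global existence versus finite time blowup dichotomy for the dispersion managed NLS.} Preprint.

\bibitem{CHL} M.-R. Choi, D. Hundertmark, and Y.-R. Lee, \emph{Well-posedness of dispersion managed nonlinear Schr\"odinger equations.} arXiv:2003.09076.

\bibitem{CLL} M.-R. Choi, K. Lee, and Y.-R. Lee, \emph{Scattering for the dispersion managed nonlinear Schr\"odinger equation.} arXiv: 2401.16717.

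\bibitem{CL} M.-R. Choi and Y.-R. Lee, \emph{Averaging of dispersion managed nonlinear Schr\"odinger equations.} Nonlinearity \textbf{35} (2022).

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations.} J. Funct. Anal. \textbf{179} (2001).

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$.} Comm. Pure Appl. Math. \textbf{57} (2004).

\bibitem{CS} P. Constantin and J.-C. Saut, \emph{Local smoothing properties of dispersive equations.} J. Amer. Math. Soc. \textbf{1} (1988).

\bibitem{D3} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\geq3$.} J. Amer. Math. Soc. \textbf{25} (2012).

\bibitem{D1} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schr\"odinger equation when $d=1$.} Amer. J. Math. \textbf{138} (2016).

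\bibitem{D2} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schr\"odinger equation when $d=2$.} Duke Math. J. \textbf{165} (2016).

\bibitem{GT} I. Gabitov and S. K. Turitsyn, \emph{Averaged pulse dynamics in a cascaded transmission system with passive dispersion compensation.} Opt. Lett. \textbf{21} (1996).

\bibitem{Hedberg} L. I. Hedberg, \emph{On certain convolution inequalities.} Proc. Amer. Math. Soc. \textbf{36} (1972).

\bibitem{KM} J. Kawakami and J. Murphy, \emph{Small and large data scattering for the dispersion-managed NLS.} arXiv:2407.11151.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates.} Amer. J. Math. \textbf{120} (1998).

\bibitem{KeM} C. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case.} Invent. Math. \textbf{166} (2006).

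\bibitem{KV} R. Killip and M. Visan, \emph{Nonlinear Schr\"odinger equations at critical regularity.} Clay Math. Proc. \textbf{17} (2013).

\bibitem{Kowalski} M. Kowalski, \emph{On ill-posedness for the Gabitov--Turitsyn equation.} arXiv:2510.11887.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984).

\bibitem{MV} F. Merle and L. Vega, \emph{Compactness at blow-up time for $L^2$ solutions of the critical nonlinear Schr\"odinger equation in 2D.} Int. Math. Res. Not. (1998).

\bibitem{Murphy} J. Murphy, \emph{Large scale limit for a dispersion-managed NLS.} arXiv:2504.13798.

\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications.} Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009).

\bibitem{Wang} J. Wang, \emph{A new proof of global well-posedness for the mass-critical nonlinear Schr\"odinger equation and its extension to Hamiltonian systems.} arXiv:2611.41180.

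\end{thebibliography}

\end{document}
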